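\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[equation]{Example}

\def\CC{{\mathcal C}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CT{{\mathcal T}}
\def\CU{{\mathcal U}}
\def\CV{{\mathcal V}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}
\def\one{{\mathbf 1}}
\def\wX{\widetilde X}
\def\HHH{\operatorname{H}\nolimits}
\def\Proj{\operatorname{Proj}\nolimits}
\def\Spec{\operatorname{Spec}\nolimits}
\def\Rad{\operatorname{Rad}\nolimits}
\def\Tor{\operatorname{Tor}\nolimits}
\def\Map{\operatorname{Map}\nolimits}
\def\Homul{\operatorname{\underline{Hom}}\nolimits}
\def\Stmodg{\operatorname{{\bf StMod}}(kG)}

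\title[Idempotent modules and branches]
{Idempotent modules, compact restrictions and branches of subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group scheme over a field $k$ of characteristic
$p>0$. A $kG$-module $M$ is idempotent if $M\otimes M\cong M$ in the
stable category. We show that such a module has compact restriction
along every $\pi$-point if and only if the isomorphism can be chosen
to be associative. We then classify all of the idempotent modules with
this property. They correspond to the families of subsets of the
normalizations of the irreducible subvarieties of $\Proj\HHH^*(G,k)$
that satisfy one compatibility condition. Rickard's modules are among
them, but whenever the cohomology ring has Krull dimension at least
three there are others that are not direct sums of Rickard's modules.
The same classification holds in the derived category of an excellent
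ring of finite dimension, and there is an analogue for $E(n)$-local
spectra.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $G$ be a finite group scheme over a field $k$ of characteristic
$p>0$, and let $X=V_G(k)=\Proj\HHH^*(G,k)$. Much of what is known about
the stable category $\Stmodg$ of all $kG$-modules depends on the modules
$\CE_V$ and $\CF_V$ that Rickard \cite{R} attached to a specialization
closed subset $V$ of $X$. These modules are idempotent, meaning that
each is stably isomorphic to its own tensor square. They are usually
infinite dimensional. However, Carlson \cite{C} pointed out that their
restrictions along $\pi$-points are finite dimensional up to projective
summands, a property that fails for many other idempotent modules. He
suggested that this property reflects the structure of the stable
category, and he introduced the locus of compactness of a module in
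order to study it. Two questions come out of his observation. What
distinguishes the idempotent modules that have compact restrictions?
And are they all made from Rickard's modules? In this paper we answer
both questions for every finite group scheme.

The answer to the first does not mention $\pi$-points. An idempotent
module $M$ has compact restrictions if and only if some isomorphism
$M\otimes M\to M$ is associative, and if and only if the interchange of
the two factors of $M\otimes M$ is stably the identity
(Theorem \ref{thm:char}). In that case every isomorphism
$M\otimes M\to M$ is both associative and commutative. So the modules in
question are exactly the idempotent algebras in the stable category,
where an algebra is not required to have a unit.

The answer to the second question is no, and we find all of the others
(Theorem \ref{thm:class}). Such a module is not determined by its
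support. One must also say, for each point $\fq$ of the support and each
specialization $\fp$ of it, which of the branches at $\fp$ of the
subvariety $\overline{\{\fq\}}$ are used to attach the part of the
module at $\fq$ to the part at $\fp$. The choices must be compatible
with composition of branches. There is no other constraint and no other
invariant. For Rickard's modules, all branches between points of the
support are used. On the other hand, if $G$ is elementary abelian of
rank three, then a nodal cubic in the plane $X$ gives two idempotent
modules that each use only one of the branches at the node.

Earlier classifications assume more structure. An idempotent algebra
with a unit is the same thing as a smashing localization \cite{BF}, and
by the telescope theorem of Benson, Iyengar, Krause and Pevtsova
\cite{BIKP1} it is one of the modules $\CF_V$. Objects with only an
isomorphism $M\otimes M\cong M$ are called weak idempotents by
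Boyarchenko and Drinfeld \cite{BD}, and the products
$\CE_V\otimes\CF_W$ play the role of their locally closed idempotents.
We do not know of an earlier classification of weak idempotents with
finite dimensional fibers, even in the derived category of a noetherian
ring. That case is covered in the last section.

The study of modules supported at a single point was begun in \cite{C}
and carried much further in \cite{BIKP2, BIKP3}. We use a theorem of
\cite{BIKP2} to pass from $\pi$-points to cohomology. The branches at
$\fp$ can be viewed as points in the spectrum of the completed local
cohomology ring, which is the space that carries the local supports of
those papers. The reconstruction of an object from its iterated
completions is the adelic method of Balchin and Greenlees \cite{BG};
see also \cite{AMR}. In general that method requires a large amount of
homotopy coherent gluing data. The main new point here is that an
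isomorphism $M\otimes M\cong M$ makes the space of gluing data discrete.
A second new ingredient is an argument with symmetric groups that
detects compactness along a $\pi$-point that need not be a map of Hopf
algebras.

For support theory in triangulated categories see \cite{BIK, BF}, and
for $\infty$-categories see \cite{HA}.

\section{Background}

Let $H=\HHH^*(G,k)$. It is a finitely generated graded-commutative
$k$-algebra \cite{FS}. All ideals, localizations, completions and
products of $H$-modules are taken in the graded sense. The dimension of
a point of $X$ is the dimension of its closure, and $X_i$ is the set of
points of dimension $i$. Isomorphisms of $kG$-modules are in the stable
category unless we say otherwise.

For a specialization closed subset $V\subseteq X$, Rickard's modules
form a triangle $\CE_V\to k\to\CF_V$. By a {\it Rickard module} we mean
one of the form $\CE_V\otimes\CF_W$, with $V$ and $W$ specialization
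closed. For $\fp\in X$, let $M_\fp$ be the localization of $M$ at $\fp$,
and let $\Gamma_\fp M=\CE_{\overline{\{\fp\}}}\otimes M_\fp$. Then
$\Gamma_\fp M\cong\Gamma_\fp k\otimes M$. The support $\CV_G(M)$ is the
set of all $\fp$ with $\Gamma_\fp M\neq0$.

A $\pi$-point is a flat map $\alpha\colon K[t]/(t^p)\to KG_K$ that
factors through a unipotent abelian subgroup scheme, for some extension
$K$ of $k$. The equivalence classes of $\pi$-points are the points of
$X$ \cite{FP2}. Every class contains a $\pi$-point that factors through
a subgroup scheme $E$ with
$KE\cong K[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$
\cite[Proposition 4.2]{FP1}. Two $\pi$-points of such an algebra are
equivalent if they are congruent modulo the square of the radical.

\begin{thm}\label{thm:strat} \cite{BIKP1}
Let $M$ and $N$ be $kG$-modules and let $\alpha$ represent $\fp$. Then
$\fp\in\CV_G(M)$ if and only if $\alpha^*(K\otimes M)$ is not
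projective. Moreover, $M$ is projective if and only if $\CV_G(M)$ is
empty, and $\CV_G(M\otimes N)=\CV_G(M)\cap\CV_G(N)$.
\end{thm}

The cones of the maps $\Gamma_\fp M\to M_\fp\leftarrow M$ are not
supported at $\fp$. So the theorem gives that
\begin{equation}\label{eq:res}
\alpha^*(K\otimes M)\cong\alpha^*(K\otimes\Gamma_\fp M).
\end{equation}

The {\it locus of compactness} $\CU_G(M)$ of \cite{C} is the set of all
$\fp$ such that $\alpha^*(K\otimes M)$ is stably finite dimensional for
the $\pi$-points $\alpha$ that represent $\fp$. We say that $M$ has
{\it compact restrictions} if $\CU_G(M)=X$.

Let $\CT_\fp=\Gamma_\fp\Stmodg$. This is a compactly generated tensor
triangulated category with unit $\Gamma_\fp k$. Its compact objects are
dualizable, and they are closed under duals and under tensor products
with each other and with finite dimensional modules. An object $Y$ of
$\CT_\fp$ has {\it finite length} if $\Homul^*(C,Y)$ has finite length
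over $H_\fp$ for every compact $C$ in $\CT_\fp$. Compact objects have
finite length. These facts are in \cite{BIKP2}, as is the following,
which is proved there for all finite group schemes. It is the
equivalence of (1) and (4) in Theorem 1.1 of that paper.

\begin{thm}\label{thm:length} \cite{BIKP2}
Let $\alpha$ represent $\fp$. An object $Y$ of $\CT_\fp$ has finite
length if and only if $\alpha^*(K\otimes Y)$ is stably finite
dimensional.
\end{thm}

In particular, membership in $\CU_G(M)$ can be tested on any one
$\pi$-point in the class.

Finally, $\Stmodg$ is the homotopy category of a presentable stable
symmetric monoidal $\infty$-category. We write $\hom$ for the function
object. The completion
$\Lambda_\fp M=\hom(\CE_{\overline{\{\fp\}}},M_\fp)$ is the Bousfield
localization of $M$ with respect to $\Gamma_\fp k$. In particular,
$\Lambda_\fp M\cong\Lambda_\fp\Gamma_\fp M$, and $\Lambda_\fp M=0$ if
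and only if $\fp\notin\CV_G(M)$.

\section{Symmetry and compactness}

Let $\tau\colon M\otimes M\to M\otimes M$ be the interchange of the
factors. In this section we show that $M$ has compact restrictions if
$\tau$ is stably the identity. Modules over a ring with $\tau=1$ are
called symtrivial in \cite{Br}. The first lemma is a formal fact of the
sort that occurs in the theory of Saavedra units \cite{K}.

\begin{lemma}\label{lem:assoc}
Let $\mu\colon M\otimes M\to M$ be an isomorphism in a symmetric monoidal
category. If $\mu$ is either associative or commutative, then $\tau=1$.
\end{lemma}

\begin{proof}
The commutative case is clear. If $\mu$ is associative, then
$\mu\otimes1=1\otimes\mu$, because $\mu$ is invertible. Let $\gamma$ be
the cyclic permutation of $M^{\otimes3}$ that moves the last factor to
the front. By naturality,
$\tau(\mu\otimes1)=(1\otimes\mu)\gamma=(\mu\otimes1)\gamma$. So $\tau$
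is conjugate to $\gamma$, and $\tau^3=1=\tau^2$.
\end{proof}

The next result would be easy if restriction along a $\pi$-point
commuted with tensor products. We get around this by changing the Hopf
structure, as in \cite[Lemma 4.1]{C}, and comparing the two structures
on a high tensor power.

\begin{prop}\label{prop:symm}
Let $M$ be a $kG$-module such that $\tau=1$ in $\Stmodg$. Then $M$ has
compact restrictions.
\end{prop}

\begin{proof}
The hypothesis is preserved by field extension and by restriction to
subgroup schemes. So we may assume that
$kG=k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$, with some cocommutative
coproduct $\Delta$, and that $\alpha(t)=t_1$. We must show that
$\alpha^*(M)$ is stably finite dimensional. Suppose that it is not.

Let $s=\dim kG$, let $n=(s+1)(s+2)/2$ and let $A=(kG)^{\otimes n}$. The
symmetric group $\Sigma_n$ acts on $A$. As a $k\Sigma_n$-module, $A$ is
a sum of Young permutation modules for partitions with at most $s$
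parts. Hence the simple module labeled by $(s+1,s,\dots,1)$ is not a
composition factor of $A$ \cite[Corollary 12.2]{J}. It follows that
there is a nonzero idempotent $e\in k\Sigma_n$ with $eA=0$.

Let $a\in A$ be the image of $t_1$ under the iterate of $\Delta$, and let
\[
b=\sum_{i=1}^n1\otimes\dots\otimes t_1\otimes\dots\otimes1,
\]
with $t_1$ in position $i$. Both elements are fixed by $\Sigma_n$. They
are congruent modulo $\Rad^2(A)$ and are not in $\Rad^2(A)$. Thus $A$ is
free over both $k[a]$ and $k[b]$, and the two subalgebras define
equivalent $\pi$-points. Let $L=A/aA$ and $L'=A/bA$. Since $L$ is not
free over $k[a]$, it is not free over $k[b]$.

Now give $A$ the coproduct for which its $rn$ generators are primitive,
and use it to form $L\otimes L'$. The group $\Sigma_n$ acts by Hopf
automorphisms, and $k[b]$ is a Hopf subalgebra. Let $N=M^{\otimes n}$,
regarded as an $A$-module. We compute the $k\Sigma_n$-module
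\[
T=\Tor^A_1(L\otimes L',N)
\]
in two ways.

The radical filtration of $L'$ is stable under $\Sigma_n$. Each of its
layers $W$ has trivial action of $A$, and is a subquotient of $A$ as a
$k\Sigma_n$-module. We have
\[
\Tor_1^A(L\otimes W,N)\cong W\otimes\Tor_1^{k[a]}(k,N).
\]
As a $k[a]$-module, $N$ is $\alpha^*(M^{\otimes n})$. By hypothesis, each
permutation acts on it as the identity plus a map that factors through a
projective module. So $\Sigma_n$ acts trivially on
$\Tor_1^{k[a]}(k,N)$. Since $eW=0$ for every layer, we conclude that
$eT=0$.

On the other hand, $L\otimes L'\cong A\otimes_{k[b]}L$, compatibly with
the action of $\Sigma_n$. So $T\cong\Tor_1^{k[b]}(L,N)$. As a
$k[b]$-module, $N$ is the tensor power of $\alpha^*(M)$ for the coproduct
that makes $t$ primitive. Every $k[t]/(t^p)$-module is a direct sum of
cyclic modules. Hence $\alpha^*(M)$ has a direct summand $J\otimes k^n$,
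where $J$ is cyclic of dimension between $1$ and $p-1$. The regular
representation of $\Sigma_n$ is a direct summand of $(k^n)^{\otimes n}$.
Therefore $T$ has a direct summand
\[
\Tor_1^{k[b]}(L,J^{\otimes n})\otimes k\Sigma_n,
\]
which is a free $k\Sigma_n$-module. It is not zero, because neither $L$
nor $J^{\otimes n}$ is free over $k[b]$, the latter having dimension
prime to $p$. Thus $eT\neq0$, and we have a contradiction.
\end{proof}

\section{Idempotent modules at a point}

Here we show that nothing unexpected happens at a single point. For
finite groups the next lemma is part of \cite[Theorem 1.1]{BIKP2}. The
proof below is the usual approximation argument from the theory of
strong generators \cite{BV}, and it works for any $G$.

\begin{lemma}\label{lem:dual}
Suppose that $\fp\in\CU_G(M)$, and let $Y=\Gamma_\fp M$. Then $C\otimes Y$
is compact for every compact object $C$ of $\CT_\fp$, and $Y$ is
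dualizable in $\CT_\fp$.
\end{lemma}

\begin{proof}
By \eqref{eq:res} and Theorem \ref{thm:length}, $Y$ has finite length.
Since $C$ is dualizable, so has $Z_0=C\otimes Y\cong C\otimes M$. Let
$T=C\otimes(kG/\Rad(kG))$, and let $\ell$ be the Loewy length of $kG$.
The radical filtration of $M$ shows that $Z_0$ is an iterated extension
of $\ell$ objects, each a direct sum of summands of $T$. Hence any
composition of $\ell$ maps, that starts at $Z_0$ and whose factors are
all killed by $\Homul^*(T,-)$, is zero.

If $Z_i$ has finite length, then there is a map $T_i\to Z_i$ from a
finite direct sum of shifts of $T$ that induces a surjection on
$\Homul^*(T,-)$. Let $Z_{i+1}$ be its cone, which again has finite
length. The map $Z_i\to Z_{i+1}$ is killed by $\Homul^*(T,-)$. Thus
$Z_0\to Z_\ell$ is zero. Its fiber is an iterated extension of the $T_i$
and has $Z_0$ as a direct summand. So $Z_0$ is compact.

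Now use the function object of $\CT_\fp$, and write $Y^\vee$ for the
dual. The natural map $Y^\vee\otimes Z\to\hom(Y,Z)$, tensored with
$C^\vee$, is the corresponding map for the dualizable object
$C\otimes Y$. So its cone is killed by tensoring with any compact
object, and it is an isomorphism.
\end{proof}

\begin{prop}\label{prop:local}
Suppose that $M$ is idempotent and that $\fp\in\CU_G(M)$. Then
$\Gamma_\fp M$ is either zero or isomorphic to $\Gamma_\fp k$.
\end{prop}

\begin{proof}
Assume that $Y=\Gamma_\fp M$ is not zero. By the lemma,
$B=Y\otimes Y^\vee$ is a nonzero ring object of finite length. Both $Y$
and $Y^\vee$ are idempotent, and hence so is $B$. Let $Q$ be the cone of
the unit $\Gamma_\fp k\to B$. The multiplication splits the map
$B\to B\otimes B$, so that
\[
B\cong B\otimes B\cong B\oplus(Q\otimes B).
\]
Comparing the lengths of $\Homul^*(C,-)$ for all compact $C$, we get
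that $Q\otimes B=0$. By Theorem \ref{thm:strat}, $Q=0$. So $Y$ is
invertible, and an invertible idempotent object is the unit.
\end{proof}

\section{Gluing}\label{sec:glue}

This section is formal. Let $\CC$ be a presentable stable symmetric
monoidal $\infty$-category with unit $\one$, whose tensor product
preserves colimits in each variable. Let $\pi_0Y$ be the group of
homotopy classes of maps $\one\to Y$. By a {\it ring} we mean a unital
$E_\infty$-algebra in $\CC$. Assume that we are given a chain of
idempotent rings
\[
\one=F_0\to F_1\to\dots\to F_{d+1}=0.
\]
Let $E_i$ be the fiber of $F_i\to F_{i+1}$, and let
$\Lambda_iY=\hom(E_i,F_i\otimes Y)$ be the Bousfield localization with
respect to $E_i$. Let $\Lambda_{\leq n}$ be the localization with respect
to $E_0\oplus\dots\oplus E_n$. Thus $\Lambda_{\leq-1}=0$ and
$\Lambda_{\leq d}$ is the identity. For $S=\{i_0<\dots<i_m\}$ put
\[
\Lambda_S=\Lambda_{i_m}\cdots\Lambda_{i_0},\qquad A_S=\Lambda_S\one .
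\]
We write $A_i$, $A_{ij}$ and $A_{ijl}$ when $S$ is $\{i\}$, $\{i,j\}$ and
$\{i,j,l\}$, allowing repeated indices. Each $A_S$ is a ring. For
$S\subseteq S'$ the localization maps give a ring map $A_S\to A_{S'}$,
which we omit from the notation.

\begin{defi}\label{def:system}
A system of idempotents is a collection of idempotent elements
$e_{ij}\in\pi_0A_{ij}$, for $0\leq i\leq j\leq d$, such that
\[
e_{il}=e_{ij}e_{jl}\quad\text{in }\pi_0A_{ijl},
\qquad\text{whenever }i\leq j\leq l.
\]
\end{defi}

We use two kinds of algebras without unit. A {\it binary algebra} is an
object $Y$ with a map $\mu\colon Y\otimes Y\to Y$ subject to no axioms.
The space of maps from $(Y,\mu)$ to $(Y',\mu')$ is the homotopy equalizer
of the two maps $f\mapsto f\mu$ and $f\mapsto\mu'(f\otimes f)$ from
$\Map(Y,Y')$ to $\Map(Y\otimes Y,Y')$. The other kind is a nonunital
$E_\infty$-algebra. The word {\it algebra} refers to either kind, and the
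arguments apply to each. In both cases limits are computed on the
underlying objects. Also, if $\Lambda$ is a Bousfield localization as
above, then $Y\to\Lambda Y$ is the universal algebra map from $Y$ to a
local algebra \cite[2.2.1, 3.2.2]{HA}. A ring is an algebra by
forgetting the unit.

\begin{lemma}\label{lem:fracture}
Let $P$ be a $\Lambda_n$-local algebra, $Q$ a $\Lambda_{\leq n-1}$-local
algebra and $g\colon P\to\Lambda_nQ$ an algebra map. Then
$Y=P\times_{\Lambda_nQ}Q$ is $\Lambda_{\leq n}$-local, with
$\Lambda_nY\cong P$ and $\Lambda_{\leq n-1}Y\cong Q$, and $g$ is obtained
by applying $\Lambda_n$ to $Y\to Q$. Every $\Lambda_{\leq n}$-local
algebra arises in this way.
\end{lemma}

\begin{proof}
This is the usual fracture square. A $\Lambda_n$-local object is a module
over $F_n$, and so is killed by $E_i$ for $i<n$. The first statement
follows by applying $\Lambda_n$ and $\Lambda_{\leq n-1}$ to the pullback.
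For the second, take $P=\Lambda_nY$ and $Q=\Lambda_{\leq n-1}Y$. The map
from $Y$ to the pullback is then a map of $\Lambda_{\leq n}$-local objects
that is an equivalence after tensoring with each $E_i$, $i\leq n$.
\end{proof}

For an algebra $Y$, let $I(Y)$ be the space of algebra maps $\one\to Y$.
The functor $I$ preserves limits. The next lemma is the reason that the
classification involves no higher invariants.

\begin{lemma}\label{lem:rigid}
If $B$ is a ring, then $I(B)$ is discrete and is the set of idempotents
in $\pi_0B$.
\end{lemma}

\begin{proof}
For binary algebras, $I(B)$ is the homotopy equalizer of the identity and
the squaring map on $\Map(\one,B)$. A component of $\Map(\one,B)$ meets
the image of $I(B)$ exactly when it is an idempotent $x$. The higher
homotopy groups at $x$ are the groups $\pi_mB$, on which squaring induces
multiplication by $2x$. The element $1-2x$ is a unit, since its square is
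$1$. By the long exact sequence of the equalizer, the part of $I(B)$ that
lies over $x$ is contractible.

For $E_\infty$-algebras, the ring obtained by adjoining a unit to $\one$
is $\one\times\one$. It is standard that the space of ring maps
$\one\times\one\to B$ is the discrete set of idempotents.
\end{proof}

If $e\in\pi_0A_i$ is idempotent, then $A_i=eA_i\times(1-e)A_i$, so that
$eA_i$ is a retract of $A_i$ as an algebra. For a $\Lambda_i$-local algebra
$Z$, the space of algebra maps $A_i\to Z$ is $I(Z)$. Hence the space of
algebra maps $eA_i\to Z$ is a retract of $I(Z)$, naturally in $Z$. When
$Z$ is a ring, this retract is the set of idempotents $x$ with $xe=x$,
and the map that corresponds to $x$ is the composition
$eA_i\to A_i\to Z$ followed by multiplication by $x$. In particular, the
algebra $eA_i$ has no automorphisms other than the identity.

Call an algebra $Y$ {\it $n$-special} if it is $\Lambda_{\leq n}$-local
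and if, for each $i\leq n$, there is an isomorphism of algebras
$\Lambda_iY\cong e_{ii}A_i$ for some idempotent $e_{ii}$. The idempotent
is determined by the object $\Lambda_iY$, whose annihilator in $\pi_0A_i$
is generated by $1-e_{ii}$. The isomorphism is unique by the last
paragraph. So there are canonical algebra maps
\[
\epsilon_i\colon Y\to\Lambda_iY\to A_i,\qquad
\iota_i\colon\one\to A_i\to\Lambda_iY .
\]
For $i\leq j\leq n$ define
\[
e_{ij}=\Lambda_j(\epsilon_i)\circ\iota_j\in I(A_{ij}).
\]
This agrees with the earlier notation if $i=j$. By the description of the
maps out of $e_{jj}A_j$, we have
\begin{equation}\label{eq:eps}
\Lambda_j(\epsilon_i)=e_{ij}\cdot\Lambda_j(\epsilon_j)\colon\
\Lambda_jY\longrightarrow A_{ij}.
\end{equation}

\begin{prop}\label{prop:I}
Let $Y$ be $n$-special and let $T\subseteq\{n+1,\dots,d\}$. Then
$I(\Lambda_TY)$ is discrete. The map that takes $x$ to the elements
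$x_i=\Lambda_T(\epsilon_i)\circ x$, $0\leq i\leq n$, identifies it with the
set of all sequences of idempotents $x_i\in\pi_0A_{\{i\}\cup T}$ such that
\[
x_i=e_{ij}x_j\quad\text{in }\pi_0A_{\{i,j\}\cup T},
\qquad\text{whenever }i\leq j\leq n.
\]
\end{prop}

\begin{proof}
We use induction on $n$, for all $T$ at once. For $n=-1$ we have $Y=0$.
In general write $Y=P\times_{\Lambda_nQ}Q$, where $P=e_{nn}A_n$ and $Q$ is
$(n-1)$-special. Because $\Lambda_T$ is exact,
\[
I(\Lambda_TY)=I(\Lambda_TP)\times_{I(\Lambda_{\{n\}\cup T}Q)}I(\Lambda_TQ).
\]
By Lemma \ref{lem:rigid}, $I(\Lambda_TP)$ is the set of idempotents $x_n$
with $x_n=e_{nn}x_n$. The other two spaces are discrete and are given by
the inductive hypothesis. So the homotopy pullback is the pullback of
sets. By \eqref{eq:eps}, the map from the left hand factor takes $x_n$ to
$(e_{in}x_n)_{i<n}$. The map from the right hand factor takes
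$(x_i)_{i<n}$ to the images of the same elements. Equating these gives
the remaining relations.
\end{proof}

\begin{prop}\label{prop:special}
For either kind of algebra, the assignment $Y\mapsto(e_{ij})$ is a
bijection from the isomorphism classes of $d$-special algebras to the
systems of idempotents.
\end{prop}

\begin{proof}
We prove by induction the corresponding statement for $n$-special
algebras and indices at most $n$. By Lemma \ref{lem:fracture}, an
$n$-special algebra is determined by an $(n-1)$-special algebra $Q$, an
idempotent $e_{nn}\in\pi_0A_n$ and the homotopy class of an algebra map
$g\colon e_{nn}A_n\to\Lambda_nQ$. Any such data can occur. Apply
Proposition \ref{prop:I} to $Q$ with $T=\{n\}$, and pass to the retract
defined by $e_{nn}$. We find that the classes $g$ correspond bijectively
to the sequences of idempotents $(e_{in})_{i<n}$ such that
\[
e_{in}=e_{ij}e_{jn}\quad(i\leq j<n),\qquad e_{in}=e_{in}e_{nn}.
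\]
These are the relations of Definition \ref{def:system} that involve the
index $n$.
\end{proof}

We are now in a position to forget the algebra structures.

\begin{thm}\label{thm:glue}
The systems of idempotents correspond bijectively to the isomorphism
classes of objects $Y$ of $\CC$ such that $Y\otimes Y\cong Y$ and such
that each $\Lambda_iY$ is isomorphic to $e_iA_i$ for some idempotent
$e_i$. For such an object, every isomorphism $Y\otimes Y\to Y$ is the
multiplication of a nonunital $E_\infty$-algebra structure. The tensor
product of objects corresponds to the termwise product of systems.
\end{thm}

\begin{proof}
The multiplication of a $d$-special algebra is an isomorphism after
tensoring with each $E_i$. Hence it is an isomorphism, and the underlying
object is of the stated kind.

Conversely, let $Y$ be such an object and choose an isomorphism
$\mu\colon Y\otimes Y\to Y$. We have
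$\Lambda_i(e_iA_i\otimes e_iA_i)\cong e_iA_i$, and the endomorphism ring of
$e_iA_i$ is $e_i\pi_0A_i$. So the product that $\mu$ induces on $e_iA_i$ is
the standard one multiplied by a unit $u$. Multiplication by $u$ is an
isomorphism from this binary algebra to the standard one. Thus $(Y,\mu)$
is $d$-special.

A different choice of $\mu$ changes the maps $\epsilon_i$ and $\iota_i$ by
units. So it multiplies each $e_{ij}$ by a unit. Two idempotents that
differ by a unit factor are equal. Hence the system depends only on $Y$,
and the bijection follows from Proposition \ref{prop:special} for binary
algebras. By the same proposition, there is an $E_\infty$-algebra with
this system, and its underlying binary algebra is isomorphic to
$(Y,\mu)$. Finally, the maps $\epsilon_i$ and $\iota_i$ for a tensor product
are the products of those for the factors, which gives the last statement.
\end{proof}

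\section{Branches}\label{sec:branch}

We return to $\Stmodg$ and compute the systems of idempotents. Let
$d=\dim X$, and let $F_i=\CF_V$ where $V$ is the set of points of dimension
less than $i$. By Theorem \ref{thm:strat}, the natural map from the sum of
the modules $\CE_{\overline{\{\fp\}}}\otimes F_i\cong\Gamma_\fp k$, for
$\fp\in X_i$, to $E_i$ is an isomorphism. Consequently,
\begin{equation}\label{eq:prod}
\Lambda_iM\cong\prod_{\fp\in X_i}\Lambda_\fp M .
\end{equation}

For $\fq\in X$, let $\wX_\fq$ be the normalization of the irreducible
variety $\overline{\{\fq\}}$. A point of $\wX_\fq$ that lies over $\fp$ is
called a {\it branch} of $\fq$ at $\fp$. There are finitely many of them,
and there is at least one exactly when $\fp$ is a specialization of $\fq$.
The generic point of $\wX_\fq$ is the only branch of $\fq$ at itself.

Suppose that $x\in\wX_\fr$ lies over $\fq$. Let $\wX_x$ be the
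normalization of the closure of $x$ in $\wX_\fr$. There are finite maps
\[
\wX_\fr\xleftarrow{\ f\ }\wX_x\xrightarrow{\ g\ }\wX_\fq .
\]
For $y\in\wX_x$, we think of $f(y)$ as a composite of the branches $x$ and
$g(y)$.

\begin{defi}\label{def:branch}
A branch system on $X$ is a family of subsets $U_\fq\subseteq\wX_\fq$, one
for each $\fq\in X$, such that for all $\fr$, $x$, $\fq$ and $y$ as above,
\[
f(y)\in U_\fr\quad\Longleftrightarrow\quad
x\in U_\fr\ \text{ and }\ g(y)\in U_\fq .
\]
Its support is the set of all $\fq$ such that $U_\fq$ is not empty.
\end{defi}

Notice that $U_\fr$ is closed under generization, so that it contains the
generic point if it is not empty. Also, the points of $U_\fr$ lie over
points of the support. If the support consists of points of dimension at
most one, then these are the only conditions.

For a ring $B$ in the sense of the last section, write $\pi^*B$ for the
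graded $H$-algebra $\Homul^*(k,B)$. Say that $B$ is {\it flat} if
$(\pi^*B)_\fq$ is flat over $H_\fq$ for all $\fq\in X$. The ring $k$ is
flat, because its Tate cohomology localizes to $H_\fq$. Let $k(\fq)$ be
the graded field of fractions of $H/\fq$. Idempotents in graded rings are
understood to have degree zero.

\begin{lemma}\label{lem:flat}
If $B$ is flat, then $\pi^*\Lambda_\fq B$ is the $\fq$-adic completion of
$(\pi^*B)_\fq$, and $\Lambda_jB$ is flat. The idempotents of
$\pi_0\Lambda_jB$ correspond to the families consisting of one idempotent
of $\pi^*B\otimes_Hk(\fq)$ for each $\fq\in X_j$.
\end{lemma}

\begin{proof}
The object $\Lambda_\fq B$ is the homotopy limit of the Koszul objects on
$B_\fq$ for the powers of a sequence of elements that generates $\fq$ up to
radical. So $\pi^*\Lambda_\fq B$ is computed by a spectral sequence from the
local homology of $(\pi^*B)_\fq$. For a flat module over a noetherian ring
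the local homology is the completion, concentrated in degree zero
\cite{GM}. Completions and products of flat modules over a noetherian ring
are flat. The last statement follows from \eqref{eq:prod}, because
idempotents lift uniquely modulo an ideal with respect to which a
graded-commutative ring is complete.
\end{proof}

Thus all of the rings $A_S$ are flat, and
$\pi^*A_i=\prod_{\fp\in X_i}\widehat H_\fp$.

\begin{lemma}\label{lem:idem}
Let $R$ be a normal graded domain that is finite over $H$, with graded
field of fractions $L$. Every idempotent of $\pi^*A_i\otimes_HL$ lies in the
subring $\pi^*A_i\otimes_HR$. These idempotents correspond to the sets of
points of dimension $i$ in $\Proj R$. A map $R\to R'$ of such
$H$-algebras takes the idempotent of a set to that of its inverse image.
\end{lemma}

\begin{proof}
Because $R$ is finitely presented over $H$,
\[
\pi^*A_i\otimes_HR\cong\prod_y\widehat R_y ,
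\]
where $y$ runs through the points of dimension $i$ in $\Proj R$. The graded
completion $\widehat R_y$ embeds in the completion of the ordinary
localization of $R$ at $y$. That localization is excellent and normal, so
its completion is a domain. Thus each $\widehat R_y$ is a domain that
contains $R$, and we have inclusions
\[
\prod_y\widehat R_y\ \subseteq\ \pi^*A_i\otimes_HL\ \subseteq\
\prod_y(\widehat R_y\otimes_RL).
\]
Both of the outer rings are products of domains indexed by the points $y$,
so the three rings have the same idempotents. The last statement is clear
from the product decomposition.
\end{proof}

\begin{prop}\label{prop:branch}
The systems of idempotents for $\Stmodg$ correspond bijectively to the
branch systems on $X$. Termwise products correspond to intersections.
\end{prop}

\begin{proof}
Apply the two lemmas, with $R$ the integral closure of $H/\fq$ in $k(\fq)$.
They show that an idempotent $e_{ij}\in\pi_0A_{ij}$ is the same as the
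choice, for each $\fq\in X_j$, of a set of points of dimension $i$ in
$\wX_\fq$. This is also true for $i=j$, since $\pi_0A_j$ is a product of
local rings indexed by $X_j$. So a collection $(e_{ij})$ is the same as a
family of subsets $U_\fq\subseteq\wX_\fq$. It remains to translate the
relations $e_{il}=e_{ij}e_{jl}$.

Suppose that $i<j<l$. By Lemma \ref{lem:flat}, the relation holds if and
only if it holds in $\pi^*A_{ij}\otimes_Hk(\fr)$ for every $\fr\in X_l$. Fix
$\fr$, and let $R$ be the integral closure of $H/\fr$. By flatness,
\[
D=\pi^*A_{ij}\otimes_HR
\]
is a subring of $\pi^*A_{ij}\otimes_Hk(\fr)$. The images of all three
idempotents lie in $D$. This is clear for $e_{ij}$. By Lemma
\ref{lem:idem}, the other two come from $\pi^*A_i\otimes_HR$ and from
$\pi^*A_j\otimes_HR$.

By Lemma \ref{lem:flat} again, $D$ is the product, over the points $x$ of
dimension $j$ in $\wX_\fr=\Proj R$, of the completed localizations of
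$\pi^*A_i\otimes_HR$ at $x$. Hence an equation between idempotents of $D$ can
be checked in the rings $\pi^*A_i\otimes_Hk(x)$, where $k(x)$ is the graded
field of fractions of $R/x$. By Lemma \ref{lem:idem}, the idempotents of
such a ring are the sets of points of dimension $i$ in $\wX_x$. Let $x$ lie
over $\fq$. The image of $e_{il}$ is the set defined by $f^{-1}(U_\fr)$, and
the image of $e_{ij}$ is the set defined by $g^{-1}(U_\fq)$. The image of
$e_{jl}$ is $1$ if $x\in U_\fr$ and is $0$ otherwise. Thus the relation is the
condition of Definition \ref{def:branch} for $y$, $x$ and $\fr$ of dimensions
$i$, $j$ and $l$.

If $i=j<l$, the relation says that a point of $U_\fr$ of dimension $i$ lies
over some $\fq$ such that $U_\fq$ contains the generic point. If $i<j=l$, it
says that $U_\fr$ contains the generic point if it contains a point of
dimension $i$. These are the conditions of Definition \ref{def:branch} in the
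cases that $y$ is the generic point of $\wX_x$ and that $x$ is the generic
point of $\wX_\fr$. If $i=j=l$, both conditions are empty.
\end{proof}

\section{The classification}

The invariants can be defined directly from the module. The ring
$\Lambda_\fq\Lambda_\fp k$ is a direct factor of one of the rings $A_{ij}$, or
else is zero. By the last section, it is a finite product of rings without
nontrivial idempotents, one for each branch of $\fq$ at $\fp$. For any
$kG$-module $M$, the module $\Lambda_\fq\Lambda_\fp M$ decomposes accordingly.

\begin{defi}\label{def:attached}
A branch of $\fq$ at $\fp$ is attached in $M$ if the corresponding component
of the natural map $\Lambda_\fq M\to\Lambda_\fq\Lambda_\fp M$ is not zero. Let
$U_\fq(M)\subseteq\wX_\fq$ be the set of all branches of $\fq$ that are
attached in $M$.
\end{defi}

The following two theorems are our main results.

\begin{thm}\label{thm:char}
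Let $G$ be a finite group scheme and let $M$ be an idempotent $kG$-module.
The following are equivalent.
\begin{enumerate}
\item $M$ has compact restrictions.
\item For every $\pi$-point $\alpha$, the module $\alpha^*(K\otimes M)$ is
stably isomorphic to either $0$ or $K$.
\item The interchange map of $M\otimes M$ is stably the identity.
\item Some isomorphism $M\otimes M\to M$ is associative.
\item Some isomorphism $M\otimes M\to M$ is commutative.
\end{enumerate}
If these conditions hold, then every isomorphism $M\otimes M\to M$ is the
multiplication of a nonunital $E_\infty$-algebra structure on $M$.
\end{thm}

\begin{proof}
Assume (1). By Proposition \ref{prop:local}, each $\Gamma_\fp M$ is either $0$
or $\Gamma_\fp k$. This gives (2), by \eqref{eq:res}, and the converse is
obvious. It also shows that each $\Lambda_\fp M$ is either $0$ or
$\Lambda_\fp k$. By \eqref{eq:prod}, Theorem \ref{thm:glue} applies to $M$. So
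the last statement holds, and with it (4) and (5). Either of these implies
(3), by Lemma \ref{lem:assoc}. Finally, (3) implies (1) by Proposition
\ref{prop:symm}.
\end{proof}

\begin{thm}\label{thm:class}
The assignment $M\mapsto(U_\fq(M))_{\fq\in X}$ is a bijection from the stable
isomorphism classes of idempotent $kG$-modules with compact restrictions to
the branch systems on $X$. The support of the branch system is $\CV_G(M)$.
For two such modules, $U_\fq(M\otimes N)=U_\fq(M)\cap U_\fq(N)$.
\end{thm}

\begin{proof}
We have just seen that Theorem \ref{thm:glue} applies to these modules.
Conversely, any module to which it applies has an associative multiplication
that is an isomorphism, and so has compact restrictions by Theorem
\ref{thm:char}. Thus Proposition \ref{prop:branch} gives a bijection that
takes tensor products to intersections.

Let $\fp\in X_i$ and $\fq\in X_j$ be in $\CV_G(M)$, with $\fp$ a specialization
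of $\fq$. By \eqref{eq:eps}, the map
$\Lambda_\fq M\to\Lambda_\fq\Lambda_\fp M$ is identified with the natural map
$\Lambda_\fq k\to\Lambda_\fq\Lambda_\fp k$, multiplied by the component of
$e_{ij}$. So its nonzero components are given by the branches that occur in
$e_{ij}$. If either point is not in $\CV_G(M)$, then the map and the component
of $e_{ij}$ are both zero. Hence the bijection is the one stated. The generic
point of $\wX_\fq$ is attached exactly when $\Lambda_\fq M\neq0$, which
identifies the support.
\end{proof}

Some hypothesis on $M$ is needed. A direct sum of any infinite number of
copies of $k$ is idempotent, so that when $X$ is not empty the idempotent
modules do not even form a set.

For the rest of the section, $M$ is an idempotent module with compact
restrictions. Make $\CV_G(M)$ into a graph by joining $\fq$ and $\fp$ if some
branch of $\fq$ at $\fp$ is attached in $M$.

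\begin{cor}\label{cor:sum}
The module $M$ is a direct sum of indecomposable idempotent modules whose
supports are the connected components of this graph.
\end{cor}

\begin{proof}
Let $Z$ be a component. Keeping the sets $U_\fq(M)$ for $\fq\in Z$ and replacing
the others by the empty set gives a branch system. Let $M_Z$ be its module.
The modules $M_Z$ have disjoint supports. So by Theorem \ref{thm:strat}, their
direct sum is idempotent and has compact restrictions. By Definition
\ref{def:attached}, it has the same branch system as $M$.

Suppose that $M_Z=M'\oplus M''$. The module $\Gamma_\fp k$ is indecomposable,
since its endomorphism ring is the local ring $\pi_0\Lambda_\fp k$. So $M'$ and
$M''$ have disjoint supports. If $\fq$ is in one of these supports and $\fp$ is
in the other, then the map $\Lambda_\fq M_Z\to\Lambda_\fq\Lambda_\fp M_Z$ is
zero. Because $Z$ is connected, one of the supports is empty.
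\end{proof}

\begin{cor}\label{cor:rickard}
The module $M$ is a Rickard module if and only if every branch of $\fq$ at $\fp$
is attached whenever $\fq$ and $\fp$ are in $\CV_G(M)$.
\end{cor}

\begin{proof}
The module $\CE_V\otimes\CF_W$ has support $V\setminus W$. The maps
$\CE_V\otimes\CF_W\leftarrow\CE_V\to k$ become isomorphisms under $\Lambda_\fp$
for every $\fp$ in that set. Hence all branches between points of the support
are attached.

Conversely, assume the condition. Suppose that $\fr$ specializes to $\fq$ and
$\fq$ specializes to $\fp$, with $\fr$ and $\fp$ in the support. Choose
$x\in\wX_\fr$ over $\fq$ and $y\in\wX_x$ over $\fp$. Then $f(y)\in U_\fr(M)$, and
so $g(y)\in U_\fq(M)$. Thus $\fq$ is in the support. It follows that
$\CV_G(M)=V\setminus W$, where $V$ is its closure under specialization and $W$
is also specialization closed. So $M$ and $\CE_V\otimes\CF_W$ have the same
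branch system.
\end{proof}

\begin{cor}\label{cor:exotic}
If $\HHH^*(G,k)$ has Krull dimension at least three, then there is an
indecomposable idempotent $kG$-module that has compact restrictions and is not
a Rickard module. If $G$ is an elementary abelian $p$-group of rank at most
two, then every idempotent module with compact restrictions is a direct sum of
Rickard modules.
\end{cor}

\begin{proof}
Choose two closed points $\fp_1$ and $\fp_2$ on a component of $X$ of dimension
at least two. By Bertini's theorem, any finite set of closed points of the
component lies on an irreducible curve. So there are two different irreducible
curves through $\fp_1$ and $\fp_2$, with generic points $\fq_1$ and $\fq_2$. Take
the branch system with support $\{\fp_1,\fp_2,\fq_1,\fq_2\}$ that contains all
branches between these points except those of $\fq_2$ at $\fp_2$. Its graph is
connected, and its module is not a Rickard module by Corollary
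\ref{cor:rickard}.

In the second case, the reduced scheme of $X$ has at most one point or is a
projective line. Each closed point has a single branch of the generic point.
So every connected component of the graph satisfies the condition of Corollary
\ref{cor:rickard}.
\end{proof}

\begin{exm}\label{ex:node}
Let $G$ be elementary abelian of rank three, with $k$ algebraically closed. Let
$\fq$ be the generic point of a nodal cubic in the plane $X$, and let $\fp$ be
its node. There are two branches of $\fq$ at $\fp$. Hence there are exactly four
idempotent modules with compact restrictions and with support $\{\fp,\fq\}$. If
neither branch is attached, we get $\Gamma_\fp k\oplus\Gamma_\fq k$. If both are
attached, we get a Rickard module. The other two modules $M_1$ and $M_2$ are
indecomposable and are not Rickard modules, and
\[
M_1\otimes M_2\cong\Gamma_\fp k\oplus\Gamma_\fq k .
\]
All four have stably isomorphic restrictions along every $\pi$-point. They are
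also all $\fp$-local. So the new modules do not become sums of Rickard modules
on any Zariski open neighborhood of the node.
\end{exm}

\section{Other categories}

Very little in Sections \ref{sec:glue} and \ref{sec:branch} is special to group
schemes. We give two other applications.

\begin{thm}\label{thm:ring}
Let $R$ be an excellent commutative ring of finite Krull dimension, and let $Y$
be an object of the derived category of $R$ with $Y\otimes^L_RY\cong Y$. Then all
of the fibers $Y\otimes^L_Rk(\fp)$ have finite total dimension if and only if
some isomorphism $Y\otimes^L_RY\to Y$ is associative. The isomorphism classes of
such complexes correspond bijectively to the branch systems on $\Spec R$.
\end{thm}

\begin{proof}
Filter $\Spec R$ by the dimension of $R/\fp$. Section \ref{sec:branch} applies as
it stands, without the gradings. Excellence ensures that normalizations are
finite and that their completed local rings are domains.

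If there is an associative isomorphism, then $\tau=1$ by Lemma \ref{lem:assoc},
and each fiber has dimension at most one. Conversely, suppose that the fibers are
finite dimensional. Being idempotent, the fiber at $\fp$ is either zero or is
$k(\fp)$ in degree zero. In the first case $\Lambda_\fp Y=0$. In the second, the
complexes $Y\otimes^L_RR_\fp/\fp^nR_\fp$ are concentrated in degree zero and the
maps between them are surjective. Their homotopy limit is $\Lambda_\fp Y$. So a
generator of the fiber lifts to a map $R\to\Lambda_\fp Y$. This is an isomorphism
on the fiber at $\fp$, and hence gives $\Lambda_\fp R\cong\Lambda_\fp Y$. Now apply
Theorem \ref{thm:glue} and Proposition \ref{prop:branch}.
\end{proof}

In chromatic homotopy theory there is only one branch between any two heights,
and no new idempotents appear. Let $L_m$ be localization at the Johnson--Wilson
theory $E(m)$, with $L_{-1}=0$. For $a\leq b$, let $S_{[a,b]}$ be the fiber of
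$L_bS\to L_{a-1}S$.

\begin{thm}\label{thm:chrom}
Let $Y$ be an $E(n)$-local spectrum such that $Y\wedge Y\simeq Y$ and such that
$K(m)_*Y$ is finite dimensional for $0\leq m\leq n$. Then $Y$ is the wedge of the
spectra $S_{[a,b]}$ over a unique collection of pairwise disjoint intervals in
$\{0,\dots,n\}$.
\end{thm}

\begin{proof}
Take $F_i=L_{n-i}S$, so that $\Lambda_i=L_{K(n-i)}$. By the K\"unneth theorem,
$K(m)_*Y$ has dimension zero or one. So $L_{K(m)}Y$ is either zero or invertible
\cite{HMS}. In the latter case it is $L_{K(m)}S$, because it is idempotent. Thus
Theorem \ref{thm:glue} applies.

Let $a\leq b$, and let $\mathbf E_b$ be Morava $E$-theory. The ring
$\pi_0L_{K(a)}\mathbf E_b$ is the completion of $(\pi_0\mathbf E_b)[u_a^{-1}]$ at
the prime ideal $(u_0,\dots,u_{a-1})$, where $u_0=p$ and $u_b=1$ \cite{Ho}. It has
no nontrivial idempotents. By the theorem of Hopkins and Ravenel, $L_{K(b)}S$ lies
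in the thick subcategory of $L_{K(b)}S$-modules generated by the
$\mathbf E_b$-modules \cite[Proposition 10.10]{Ma}. Hence an idempotent of
$\pi_0L_{K(a)}L_{K(b)}S$ that vanishes in $\pi_0L_{K(a)}\mathbf E_b$ is nilpotent,
and so is zero. Therefore each $e_{ij}$ is either $0$ or $1$. The rings $A_{ijl}$
are not zero, since they map to the rings $L_{K(a)}L_{K(b)}\mathbf E_c$ with
$a\leq b\leq c$, which are nonzero by the formula of \cite{Ho} for Landweber exact
spectra.

So a system of idempotents is a collection of numbers $e_{ij}\in\{0,1\}$ with
$e_{il}=e_{ij}e_{jl}$. This is the same as a collection of disjoint intervals,
where $e_{ij}=1$ means that $i$ and $j$ lie in the same interval. As in the proofs
of Corollaries \ref{cor:sum} and \ref{cor:rickard}, the corresponding wedge has
this system.
\end{proof}

\end{document}
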